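\documentclass[onecolumn, nofootinbib, pra]{revtex4}
\usepackage{amssymb, amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\hA}{\hat{A}}
\newcommand{\hB}{\hat{B}}
\newcommand{\ha}{\hat{a}}
\newcommand{\hb}{\hat{b}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\done}{\hfill$\blacksquare$\medskip}
\begin{document}
\title{Model-independent limits on locality, free choice and $\psi$-epistemicity\\ in Invariant-set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sen (arXiv:2109.11109) has defended the conclusion that one hidden-variable model of Invariant-set theory is nonlocal and $\psi$-ontic. The proponents of the theory disown that model. We prove results that hold for every model obeying the theory's two rationality constraints. With $n$ suitably placed settings per wing, the measurement dependence and the nonlocality of the exact settings must total at least $\log_2 n-\log_2\log_2(2n)$ bits. When the discretisation parameter is a large prime power, the minimum is exactly $\log_2[n^2/(2n-1)]$ bits. This cost arises even in experiments that violate no Bell inequality. If the measurement is freely chosen, the constraints also force the prepared state to be ontic. The proofs rest on a counterpart, for arbitrary graphs on the sphere, of Palmer's impossible-triangle corollary.
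\end{abstract}
\maketitle

\section{Introduction}
A hidden-variable model can escape Bell's theorem by being nonlocal, or by correlating its hidden variables with the measurement settings \cite{cuisine, brans}. For the singlet state, little of either is needed. One bit of communication reproduces all spin correlations \cite{toner}. Barrett and Gisin measured the correlation with the settings by mutual information \cite{howmuch}, and Hall showed that less than $1/15$ of a bit is enough \cite{hall}. Neither figure grows with the number of settings.\\

Palmer's Invariant-set theory \cite{palmer20}, now developed under the name Rational Quantum Mechanics \cite{palmer24, palmer26a, palmer26b}, seeks to obtain the required correlation from number theory. An experimenter selects only a nominal setting. The exact setting lies nearby, and must make certain probabilities and phases rational. Sen built a model of this proposal and found it to be nonlocal and $\psi$-ontic \cite{senysis}. Hance, Hossenfelder and Palmer objected that the model is not their theory \cite{comment}, and Sen answered their objections \cite{reply}. The dispute has remained open. The revised version of ref.~\cite{comment} maintains that no property of Sen's model bears on the theory. Waegell and McQueen have argued that the theory need not be superdeterministic at all \cite{waegell}. Most recently, Palmer has asserted that it is local and that its hidden variables are independent of the nominal settings \cite{palmer26a}.\\

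An argument based on one model can always be met by rejecting the model. We therefore ask what follows from the published rationality constraints alone. In section \ref{II} we take up the four topics of ref.~\cite{reply} and prove a result for each, with no assumption about bit strings, apparatus dynamics or the rule that fixes the outcomes. The main result, Theorem~\ref{cost}, shows that every model needs an amount of nonlocality or measurement dependence that grows logarithmically with the number of settings. Theorem~\ref{sharp} shows that this growth rate is optimal, and gives the exact minimum for the discretisations of refs.~\cite{senysis, palmer24}. We know of no earlier model-independent bound of this kind. Section \ref{III} states the limits of the results. All logarithms are to base 2.

\section{Consequences of the rationality constraints}\label{II}

\subsection{On discreteness}\label{disc}
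Refs.~\cite{comment, reply} disagree about how an exact setting comes to lie on the discretised sphere. We leave this mechanism arbitrary. Let $\ha,\hb$ be nominal settings and $\hA,\hB$ the exact ones. All are unit vectors. The exact settings lie in the \emph{caps} $|\hA-\ha|<\Delta$ and $|\hB-\hb|<\Delta$, where $\Delta$ is the experimental resolution. Let $\lambda$ denote everything that is held fixed when a choice of setting is varied counterfactually. Let $G_\lambda$ be the set of exact pairs $(\hA,\hB)$, actual or counterfactual, that the model permits for this $\lambda$.\footnote{We assume that $\lambda$ takes values in a standard Borel space and that the set of permitted triples $(\lambda,\hA,\hB)$ is measurable.} The constraints are:
\begin{itemize}
\item[(R1)] If $(\hA,\hB)\in G_\lambda$, then $P=(1+\hA\cdot\hB)/2$ is rational.
\item[(R2)] If $(\hA,\hB)$ and $(\hA,\hB')$ are in $G_\lambda$, then the angle at $\hA$ between the arcs to $\hB$ and $\hB'$ is a rational multiple of $\pi$. The same holds with the two wings exchanged.
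\end{itemize}
Both are stated for the singlet in ref.~\cite{palmer24}. They express the requirement that each setting lie on a grid $\cos^2(\theta/2)=m/L$, $\phi=2\pi l/L$ whose pole is the other setting, where $L$ is a large integer \cite{comment, palmer26a}. A model may impose further constraints without affecting our lower bounds.\\

Write each permitted value $P\in(0,1)$ in lowest terms. Let $\omega$ be the least number of primes such that every one of these denominators is divisible by at least one of them. Thus $\omega$ is at most the number of distinct prime factors of $L$. In ref.~\cite{palmer24} the denominators are powers of one prime, so $\omega=1$. In ref.~\cite{senysis} each $P$ is an odd number divided by an even number, so again $\omega=1$. If all rationals are permitted, then $\omega=\infty$.\\

The number-theoretic tool used so far is the impossible-triangle corollary of Niven's theorem \cite{niven, palmer24}. But $G_\lambda$ is a bipartite graph and contains no triangles, so we need a statement about general graphs. Call an angle \emph{exceptional} if it is an integer multiple of $\pi/2$ or of $\pi/3$. A \emph{rational graph} is a finite simple graph on distinct points of the sphere with two properties. Every edge has a rational $P\in(0,1)$, and any two edges at a common vertex meet at a non-exceptional rational multiple of $\pi$. Edges are great-circle arcs, and may cross.

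\begin{theorem}\label{graph}
Let a rational graph have $V\geq1$ vertices and $E$ edges.
\begin{itemize}
\item[(i)] If the denominator of every edge is divisible by one of $\omega$ given primes, then $E\leq\omega(V-1)$. For $\omega=1$ the graph has no cycle of any length.
\item[(ii)] Whatever the denominators, $E\leq\frac12V\log V$.
\item[(iii)] Whatever the denominators, no two vertices have three common neighbours.
\end{itemize}
\end{theorem}

We use the following standard facts \cite{washington}. For each prime $p$, the $p$-adic absolute value, normalised by $|p|_p=1/p$, extends to the algebraic numbers. It is multiplicative and satisfies $|x+y|_p\leq\max(|x|_p,|y|_p)$, with equality if $|x|_p\neq|y|_p$. Roots of unity have absolute value 1. If $\eta$ is a root of unity of order $d>1$, then
\begin{equation}\label{cyclo}
|1-\eta|_p=\begin{cases}p^{-1/\varphi(d)}&\text{if $d$ is a power of $p$,}\\ 1&\text{otherwise,}\end{cases}
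\end{equation}
where $\varphi$ is Euler's function. For a $2\times2$ matrix $U$ with algebraic entries, put $\|U\|=\max_{jk}|U_{jk}|_p$. Then $\|UU'\|\leq\|U\|\,\|U'\|$. If $\det U=1$, then $\|U^{-1}\|=\|U\|\geq1$.\\

It is enough to treat connected graphs with at least one edge, since the bounds for the components add up to no more than the bound for the whole. At each vertex $v$ choose a rotation $R_v$ that takes $\hat z$ to $v$ and puts one neighbour of $v$ at longitude zero. In this frame, every neighbour of $v$ has a longitude in $\pi\mathbb{Q}$. Let $g_v\in SU(2)$ be a lift of $R_v$.\\

Consider an edge $vw$ of length $\theta$, and let $\alpha$ be the longitude of $w$ in the frame of $v$. Then $R_v^{-1}R_w=R_z(\alpha)R_y(\theta)R_z(\beta)$ for some $\beta$. Inverting this relation shows that $v$ has longitude $\pi-\beta$ in the frame of $w$, so $\beta\in\pi\mathbb{Q}$ as well. Hence
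\begin{equation}\label{edge}
g_v^{-1}g_w=\pm
\begin{pmatrix}e^{-i\alpha/2}&0\\0&e^{i\alpha/2}\end{pmatrix}
\begin{pmatrix}\sqrt P&-\sqrt{1-P}\\ \sqrt{1-P}&\sqrt P\end{pmatrix}
\begin{pmatrix}e^{-i\beta/2}&0\\0&e^{i\beta/2}\end{pmatrix}
\end{equation}
has algebraic entries. By connectedness, so does $g_v^{-1}g_w$ for any two vertices.\\

Fix a prime $p$, and call an edge a \emph{$p$-edge} if $p$ divides the denominator of its $P$. For a $p$-edge we have $|P|_p=|1-P|_p\geq p$, so $\|g_v^{-1}g_w\|>1$. For any other edge, $\|g_v^{-1}g_w\|=1$. Choose any vertex $o$ as a root, and define the height of a vertex by $h(v)=\|g_o^{-1}g_v\|$. Say that a $p$-edge $vw$ \emph{descends from} $v$ if $h(w)\leq h(v)$. Every $p$-edge descends from at least one of its ends.

\begin{lemma}\label{descent}
(a) No $p$-edge descends from a vertex of height 1. (b) At most one $p$-edge descends from any vertex.
\end{lemma}

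\noindent\textit{Proof.} (a) If $h(w)\leq h(v)=1$, then $\|g_v^{-1}g_w\|\leq h(v)h(w)\leq1$, so $vw$ is not a $p$-edge.

(b) Let $(x,y)$ be a row of $g_o^{-1}g_v$ with $\max(|x|_p,|y|_p)=h(v)$, and suppose that $vw$ descends from $v$. Up to a root of unity, the first column of (\ref{edge}) is $\sqrt P\,(1,z)^T$, where $z=e^{i\alpha}\sqrt{(1-P)/P}$. This number satisfies
\begin{equation}\label{z}
|z|_p=1,\qquad |z^2+e^{2i\alpha}|_p=|1/P|_p\leq 1/p .
\end{equation}
Up to a root of unity, $\sqrt P\,(x+yz)$ is an entry of $g_o^{-1}g_w$. Since $h(w)\leq h(v)$ and $|\sqrt P|_p\geq p^{1/2}$, we obtain
\begin{equation}\label{small}
|x+yz|_p\leq p^{-1/2}h(v).
\end{equation}
This forces $|x|_p=|y|_p=h(v)$, as the left side would otherwise equal $h(v)$.

Suppose that a second $p$-edge, with parameters $\alpha'$ and $z'$, descends from $v$. It also satisfies (\ref{small}), and subtraction gives $|z-z'|_p\leq p^{-1/2}$. We always have $|z+z'|_p\leq1$. For $p=2$, writing $z+z'=2z-(z-z')$ improves this to $|z+z'|_2\leq2^{-1/2}$. Multiplying these bounds and using (\ref{z}), we find that the root of unity $\eta=e^{2i(\alpha-\alpha')}$ obeys
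\begin{equation}
|1-\eta|_p\leq p^{-1/2}\quad(p\text{ odd}),\qquad |1-\eta|_2\leq 1/2\quad(p=2).
\end{equation}
By (\ref{cyclo}), $\eta$ has order 1, 2 or 3. So $\alpha-\alpha'$ is a multiple of $\pi/2$ or of $\pi/3$. The two edges then meet at an exceptional angle, which is excluded. \done

\noindent\textit{Proof of Theorem \ref{graph}.} The condition $\|g_v^{-1}g_w\|=1$ is an equivalence relation on the vertices. Let its classes have sizes $V_1\geq V_2\geq\dots$. The $p$-edges are exactly the edges that join different classes. Put the root in the largest class. Then $V_1$ vertices have height 1, and Lemma~\ref{descent} gives
\begin{equation}\label{count}
\text{number of $p$-edges}\ \leq\ V-V_1 .
\end{equation}

(i) Sum (\ref{count}) over the $\omega$ primes. A cycle is itself a rational graph with $E=V$, so there is none if $\omega=1$.

(ii) We use induction on $V$, the case $V=1$ being trivial. Every edge has a denominator greater than 1, so we can choose $p$ such that a $p$-edge exists. There are then at least two classes. Applying the induction hypothesis inside each class gives
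\begin{equation}\label{ind}
E\leq\sum_j\tfrac12V_j\log V_j+\sum_{j\geq2}V_j .
\end{equation}
By concavity, the binary entropy satisfies $H_2(t)\geq2t$ for $0\leq t\leq1/2$. Taking $t=y/(x+y)$ with $x\geq y>0$, this reads
\begin{equation}
\tfrac12x\log x+\tfrac12y\log y+y\leq\tfrac12(x+y)\log(x+y).
\end{equation}
Start with $x=V_1$ and add the other classes one at a time. This bounds the right side of (\ref{ind}) by $\frac12V\log V$.

(iii) Suppose that $u$ and $u'$ have common neighbours $w_1,w_2,w_3$, and keep only these five vertices and six edges. Fix any $p$ and take $u$ as the root. We claim that every $p$-edge $u'w_j$ descends from $u'$. If not, it descends from $w_j$, so $h(w_j)>1$ by part (a) of the lemma. Then $uw_j$ is a second $p$-edge descending from $w_j$, contrary to part (b).

It follows that at most one $p$-edge meets $u'$. Exchanging $u$ and $u'$, at most one meets $u$. So one of the three paths $uw_ju'$ has no $p$-edge, and $h(u')=1$. By the claim and part (a), no $p$-edge meets $u'$. This holds for every $p$, which is impossible because the edges at $u'$ have denominators greater than 1. \done

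The exceptional angles cannot be admitted. The octant triangle, a face of the regular spherical tetrahedron, and three equally spaced points on a great circle are cycles with $\omega=1$ and angles $\pi/2$, $2\pi/3$ and $\pi$ respectively.\\

The method has several precedents. The height $h$ is the usual measure of distance in the tree on which $p$-adic $SL_2$ acts \cite{serre}. Arithmetic restrictions on relations between two fixed rotations were obtained in refs.~\cite{swier, radin, conway}. In Theorem~\ref{graph}, all sides and angles may differ. The induction in (ii) is the familiar one for subgraphs of a hypercube, and a related argument is used for unit distances in ref.~\cite{alon}. The closest geometric result is planar: among $V$ points with no three collinear, at most $V^{1+O(1/\sqrt{\log V})}$ pairs have rational distance and rational direction \cite{ssz}.\\

Palmer assumes that exceptional angles do not occur in practice \cite{palmer24}. We do not need this assumption, because the experimenters can enforce it. Call the nominal settings $\ha_1,\dots,\ha_n$ and $\hb_1,\dots,\hb_n$ \emph{generic} if, whichever point is taken from each cap, no two of the points are equal or antipodal, and none of the angles $\angle\hB_j\hA_i\hB_k$ and $\angle\hA_j\hB_i\hA_k$ with $j\neq k$ is exceptional.

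\begin{lemma}\label{design}
For $n\geq2$ and $\Delta\leq1/(10n)$, the following settings are generic:
\begin{equation}\label{settings}
\ha_j=(\cos s_j,\,0,\,\sin s_j),\qquad \hb_j=(0,\,\cos s_j,\,\sin s_j),\qquad s_j=\frac{j}{2n},\qquad j=1,\dots,n.
\end{equation}
\end{lemma}

\noindent\textit{Proof.} For $j\neq k$, the number $|\det(\ha_i,\hb_j,\hb_k)|=\cos s_i\,|\sin(s_k-s_j)|$ lies between $0.4/n$ and $0.48$. Passing to exact settings changes the determinant by at most $3\Delta$. Hence $0<|\det(\hA_i,\hB_j,\hB_k)|<0.63$, and no two of these vectors are parallel. Also $|\hA_i\cdot\hB_j|\leq\sin^2(1/2)+2\Delta<0.33$. Therefore
\begin{equation}\label{sine}
0<\sin\angle\hB_j\hA_i\hB_k=\frac{|\det(\hA_i,\hB_j,\hB_k)|}{|\hA_i\times\hB_j|\,|\hA_i\times\hB_k|}<\frac{0.63}{1-0.33^2}<\frac{\sqrt3}{2}.
\end{equation}
An exceptional angle in $[0,\pi]$ has sine $0$, $\sqrt3/2$ or $1$. The other wing follows by symmetry. \done

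\subsection{On nonlocality}\label{nonloc}
Ref.~\cite{reply} shows that, in Sen's model, an outcome depends on variables at the distant wing. The proponents respond that the hidden variables already contain information about the settings \cite{comment}. In ref.~\cite{palmer26a} they contain none about the nominal settings, and locality is still claimed. We now bound the two resources together.\\

Let each experimenter choose uniformly and independently among $n$ nominal settings. A \emph{model} is any joint distribution $\rho(\lambda,\ha,\hb,\hA,\hB)$ with this marginal in which, almost surely, the exact settings lie in their caps and $(\hA,\hB)\in G_\lambda$, where each $G_\lambda$ obeys (R1) and (R2). It need not be deterministic. Following ref.~\cite{howmuch}, we quantify measurement dependence by the mutual information
\begin{equation}
\cM=I(\lambda:\ha,\hb).
\end{equation}
Only the \emph{nominal} settings enter here. The free-choice condition of ref.~\cite{palmer26a} is precisely $\cM=0$.\\

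The exact orientation of a magnet is a local beable at its own wing. For a sufficiently complete $\lambda$, Bell's local causality \cite{cuisine} therefore requires the distribution of the two orientations to factorise. We quantify the failure of this condition by the average relative entropy
\begin{equation}
\cN=\mathbb{E}_\rho\, D\big(\rho(\hA,\hB|\ha,\hb,\lambda)\,\big\|\,\rho(\hA|\ha,\lambda)\,\rho(\hB|\hb,\lambda)\big),
\end{equation}
which vanishes exactly when factorisation holds almost surely. If $\lambda,\ha,\hb$ determine the exact settings, then $\cN=I(\hA:\hb\,|\,\ha,\lambda)+I(\hB:\ha\,|\,\hb,\lambda)$. This is the information that the two magnets carry about the distant choices, beyond what $\lambda$ and the local choices supply.

\begin{theorem}\label{cost}
For generic nominal settings, every model satisfies
\begin{equation}\label{main}
\cM+\cN\ \geq\ \log\frac{n^2}{E_n},\qquad E_n=\min\{\omega(2n-1),\ n\log(2n)\}.
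\end{equation}
\end{theorem}

\noindent\textit{Proof.} Compare $\rho$ with the local and measurement-independent distribution
\begin{equation}
\sigma(\lambda,\ha,\hb,\hA,\hB)=\frac1{n^2}\,\rho(\lambda)\,\rho(\hA|\ha,\lambda)\,\rho(\hB|\hb,\lambda).
\end{equation}
If a nominal setting has zero probability given $\lambda$, define its exact setting in $\sigma$ to be the centre of the cap. The chain rule for relative entropy gives $D(\rho\|\sigma)=\cM+\cN$.

Let $\mathcal G$ be the event $(\hA,\hB)\in G_\lambda$. We can sample from $\sigma$ in three steps. First draw $\lambda$. Next draw one exact setting in each of the $2n$ caps, independently, from $\rho(\hA|\ha_i,\lambda)$ and $\rho(\hB|\hb_j,\lambda)$. Finally choose $(i,j)$ uniformly.

Before the last step, join $\hA_i$ to $\hB_j$ whenever $(\hA_i,\hB_j)\in G_\lambda$. By (R1), (R2) and genericity, the result is a rational graph on $2n$ vertices. By Theorem~\ref{graph} it has at most $E_n$ edges. Hence $\sigma(\mathcal G)\leq E_n/n^2$, whereas $\rho(\mathcal G)=1$. Relative entropy cannot increase when we record only whether $\mathcal G$ occurred, so
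\begin{equation}
D(\rho\|\sigma)\geq-\log\sigma(\mathcal G)\geq\log(n^2/E_n).
\end{equation}
This is (\ref{main}). \done

The bound cannot be avoided by appealing to common causes left out of $\lambda$. If they are added to $\lambda$, the constraints still hold and the theorem applies again. We next show that the bound is sharp, including for models that must reproduce the singlet statistics.

\begin{theorem}\label{sharp}
Fix generic nominal settings and $\Delta>0$. For all sufficiently large $L$ there are deterministic models on the grid, with unbiased outcomes and correlation $-\hA\cdot\hB$, such that
\begin{itemize}
\item[(i)] $\cN=0$ and $\cM=\log[n^2/(2n-1)]$;
\item[(ii)] $\cN=\log k$ and $\cM=\log(n/k)$, for any chosen $k\in\{1,\dots,n\}$.
\end{itemize}
\end{theorem}

\noindent\textit{Proof.} Take $L$ so large that every cap contains at least $n$ grid points, wherever the pole and the zero meridian are placed.

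(i) Let $\lambda$ contain a uniformly random pair $(i_0,j_0)$. Put $\hA_{i_0}=\ha_{i_0}$. For every $j$, choose $\hB_j$ in its cap on a fixed grid with pole $\hA_{i_0}$. For every $i\neq i_0$, choose $\hA_i$ in its cap on the grid with pole $\hB_{j_0}$ and zero meridian through $\hA_{i_0}$. Let $G_\lambda$ consist of the $2n-1$ pairs with $i=i_0$ or $j=j_0$. It obeys (R1) and (R2). Given $\lambda$, let the actual pair be uniform on $G_\lambda$. By symmetry, the nominal pair is then uniform overall, and $\cM=\log n^2-\log(2n-1)$. Each exact setting is a function of $\lambda$ and the local choice, so $\cN=0$.

(ii) Put $\hA_i=\ha_i$. Choose $\hB_{ij}$ in the cap of $\hb_j$, on a fixed grid with pole $\ha_i$, so that $\hB_{1j},\dots,\hB_{nj}$ are distinct. Let $\lambda$ contain a uniformly random residue $r$ modulo $n$. Let $G_\lambda$ consist of the $nk$ pairs $(\hA_i,\hB_{ij})$ with $j-i-r\in\{0,\dots,k-1\}$ modulo $n$. This is a disjoint union of stars, and it obeys (R1) and (R2). Let the actual pair be uniform on $G_\lambda$. The nominal pair is again uniform overall, and $\cM=\log n^2-\log(nk)$. Given $\lambda$ and the local choice, $\hA$ is fixed and $\hB$ is uniform on $k$ values. Hence $\cN=\log k$.

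It remains to supply outcomes. In both cases $G_\lambda$ is a forest, so the pair distributions can be joined along it in the standard way \cite{vorobev}. Give one vertex of each tree a fair random sign. Moving outwards, let each vertex copy the sign of its parent with probability $(1-\hA\cdot\hB)/2$, where $(\hA,\hB)$ is the edge between them, and take the opposite sign otherwise. Draw these signs independently of the actual pair, given $(i_0,j_0)$ or $r$, and include them in $\lambda$. This leaves $\cM$ and $\cN$ unchanged. The outcome at each wing is the sign attached to its exact setting. Every edge then has unbiased outcomes with correlation $-\hA\cdot\hB$. \done

For $\omega=1$ and large $L$, the two theorems give
\begin{equation}
\min(\cM+\cN)=\log\frac{n^2}{2n-1}.
\end{equation}
The models in (ii) come within one bit of this minimum along a family that runs from $\cN=0$ to $\cM=0$. For arbitrary denominators, the minimum is $(1-o(1))\log n$.\\

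As an example, a resolution $\Delta=10^{-4}$ permits $n=1000$ in (\ref{settings}). Every model then needs more than $6.5$ bits, and more than $8.9$ bits if $\omega=1$. Each experimenter's whole choice contains less than 10 bits. In particular, any realisation of the free-choice condition of ref.~\cite{palmer26a} that keeps (R1) and (R2) has $\cN\geq(1-o(1))\log n$. The outcomes may be local functions of $\lambda$ and the exact settings, as in (ii) with $k=n$, but the exact settings are then nonlocal.\\

This cost does not come from the Bell correlations, as Theorem~\ref{cost} makes no reference to outcomes. Indeed, the singlet correlation at the settings (\ref{settings}) is $-\sin s_i\sin s_j$. To reproduce it, let the wings share a fair sign $\epsilon$ and independently output $\pm1$ with means $\epsilon\sin s_i$ and $-\epsilon\sin s_j$. So the bound (\ref{main}) applies in full to an experiment whose quantum statistics have a local, measurement-independent explanation.

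\subsection{On $\psi$-onticity}
Sen's model is $\psi$-ontic because its rule for the outcome uses the exact prepared state \cite{reply}. The proponents answer that, in their theory, one ontic state can belong to the ensembles of many quantum states \cite{comment}. This is a claim about overlapping distributions \cite{harrikens}, and it can be examined without any rule for the outcome.\\

Let $\hA$ now be the Bloch vector of the exact prepared state of a spin-1/2 particle. A nominal measurement direction is later chosen from $\hb_1,\dots,\hb_n$. Constraints (R1) and (R2) apply here too: the state lies on the grid of the measurement basis, and the exact measurement direction lies on the grid of the state \cite{palmer24}.\\

Let $\lambda$ be the complete ontic state after the preparation, including any variables of the apparatus and its surroundings, but excluding the choice $\hb_j$. Its distribution is $\rho(\lambda|\hA,\hb_j)$. Completeness means, as usual, that the preparation affects the measurement only through $\lambda$. Thus the exact direction $\hB$ has a distribution $\rho(\hB|\hb_j,\lambda)$ with no further dependence on $\hA$.\\

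Take two distinct non-orthogonal states, so that $\hA'\neq\pm\hA$. We call the directions $\hb_j$ generic for this pair if the definition of section \ref{disc} holds with the two points $\hA,\hA'$ in place of the first wing's caps. Such directions exist for every pair once $\Delta$ is small enough. Indeed, when they are chosen one at a time, each has only to avoid a finite union of curves, and the conditions are open.\\

Let $\nu_j=\min\{\rho(\cdot|\hA,\hb_j),\rho(\cdot|\hA',\hb_j)\}$ be the common part of the two distributions, and let the overlap $w_j$ be its total mass. Let $\bar\rho$ be the average of $\rho(\cdot|\hA,\hb_j)$ over $j$. The dependence on the nominal choice is measured by
\begin{equation}
\delta=\frac1n\sum_j\sup_S\big|\rho(S|\hA,\hb_j)-\bar\rho(S)\big| ,
\end{equation}
where $S$ ranges over measurable sets of ontic states.

\begin{theorem}\label{ontic}
For directions that are generic for $\hA,\hA'$,
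\begin{equation}\label{overlap}
\frac1n\sum_jw_j\leq\frac2n+\delta .
\end{equation}
If $n\geq3$ and the distribution of $\lambda$ for each of the two preparations is independent of the nominal choice, then the two distributions are mutually singular.
\end{theorem}

\noindent\textit{Proof.} Let $\Lambda_j$ be the set of $\lambda$ such that, with probability one under $\rho(\hB|\hb_j,\lambda)$, both $(\hA,\hB)$ and $(\hA',\hB)$ lie in $G_\lambda$. Each preparation leads to a permitted pair almost surely, so $\nu_j$ is concentrated on $\Lambda_j$.

If some $\lambda$ belonged to three of the sets $\Lambda_j$, then $\hA$ and $\hA'$ would have three common neighbours in a rational graph. Theorem~\ref{graph}(iii) forbids this. Hence $\sum_j\bar\rho(\Lambda_j)\leq2$, and
\begin{equation}
\sum_jw_j\leq\sum_j\rho(\Lambda_j|\hA,\hb_j)\leq\sum_j\bar\rho(\Lambda_j)+n\delta\leq2+n\delta .
\end{equation}
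Under the independence assumption, all the $\nu_j$ are the same measure. It is concentrated on $\Lambda_1\cap\Lambda_2\cap\Lambda_3=\emptyset$, so it vanishes. \done

The conclusion extends, at fixed resolution, to exact states that the experimenter cannot tell apart. Use the settings (\ref{settings}) with $n\geq4$, and let $\hA\neq\hA'$ lie in the same cap. The angles at $\hA$ and $\hA'$ are non-exceptional by Lemma~\ref{design}. Since $|\det(\hA,\hA',\hB_j)|\leq2\Delta$, the estimate in (\ref{sine}) shows that the angle at $\hB_j$ is exceptional only if $\hB_j$ lies in the plane of $\hA$ and $\hA'$. This happens for at most one $j$, because $\det(\hA,\hB_j,\hB_k)\neq0$. So no $\lambda$ lies in four of the sets $\Lambda_j$. Inequality (\ref{overlap}) then holds with $3/n$ in place of $2/n$, and free choice again gives zero overlap.\\

Quantum statistics alone cannot give this result, since a qubit has a $\psi$-epistemic model with free choice \cite{ks, harrikens}. Nor have we used the preparation-independence assumption of ref.~\cite{pbr}. It is the discretisation that makes the state ontic.

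\subsection{On counterfactuals}
Sen observed that a counterfactual change of nominal settings may also shift the exact ones. Niven's theorem is then applied to a different triangle and need not forbid the change \cite{reply}. This leaves open how many counterfactuals can be permitted together. Refs.~\cite{comment, palmer24} forbid even a change at a single wing. Refs.~\cite{palmer26a, palmer26b} permit such changes, and locate the obstruction in combining them. Theorem~\ref{graph} decides what is possible.

\begin{corollary}\label{cf}
Let the nominal settings be generic, and let the exact settings be arbitrary local functions $\hA(\lambda,\ha)$ and $\hB(\lambda,\hb)$. For each $\lambda$, at most $E_n$ of the $n^2$ nominal pairs are permitted. No $\lambda$ permits all six combinations of two settings at one wing with three at the other. For $\omega=1$ and large $L$, the greatest possible number of permitted pairs is exactly $2n-1$.
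\end{corollary}

\noindent\textit{Proof.} For fixed $\lambda$, the permitted pairs form a rational graph on $2n$ vertices, to which Theorem~\ref{graph} applies. The model in Theorem~\ref{sharp}(i) permits $2n-1$ pairs. \done

Any drift of an apparatus that is fixed by $\lambda$ and the local choice is covered by the corollary. Such drift can rescue at most a fraction $\log(2n)/n$ of the nominal pairs. To rescue them all for $n\geq3$, an exact setting must depend on the distant choice. Theorem~\ref{sharp}(ii) with $k=n$ shows that this is also sufficient.\\

Similarly, consider the freedom of either experimenter to switch to any other nominal setting. With local exact settings and $n\geq3$, this freedom cannot hold in every permitted run, because using it twice would permit all $n^2$ pairs. For $\omega=1$, a single run with this freedom already accounts for all $2n-1$ available pairs.\\

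The number of primes matters here. Put $x^2=1/2$, $y^2=1/3$ and $z^2=1/6$, and take
\begin{equation}
\hA=(x,y,z),\qquad\hA'=(-x,-y,z),\qquad\hB=(-x,y,z),\qquad\hB'=(x,-y,z).
\end{equation}
The sides of the quadrilateral $\hA\hB\hA'\hB'$ have $P=1/2$ and $P=2/3$ alternately. Since $\hA\cdot\hA'=\hB\cdot\hB'=-2/3$, the cosine rule gives $3\pi/4$ for all four angles. So with two primes, (R1) and (R2) can permit all four pairs of a two-setting experiment. The number three in Theorem~\ref{graph}(iii) therefore cannot be lowered.

\section{Conclusion}\label{III}
We have shown that the main criticisms in ref.~\cite{reply} have counterparts that do not depend on a choice of model. If the nominal settings are free, every model obeying (R1) and (R2) has nonlocal exact settings, and it has an ontic quantum state in the sense of Theorem~\ref{ontic}. Locality can be kept only if the hidden variables hold $(1-o(1))\log n$ bits about the nominal choices, and the least amount is exactly $\log[n^2/(2n-1)]$ when $\omega=1$.\\

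The results concern the hidden variables at the level where the constraints hold. They do not imply observable signalling, and they say nothing about a coarse-grained $\lambda$. They also need (R2). Unit vectors with rational coordinates are dense on the sphere \cite{meyer}, so (R1) alone can be met with $\cM=\cN=0$. It would then exclude no nominal pair, and Bell's theorem would apply in its usual form. Whether the $\log\log$ term is needed for unrestricted denominators remains open.

\begin{thebibliography}{99}

\bibitem{cuisine} J.~S. Bell. La nouvelle cuisine. In {\em Speakable and unspeakable in quantum mechanics}. Cambridge Univ. Press, 2004.

\bibitem{brans} C.~H. Brans. Bell's theorem does not eliminate fully causal hidden variables. {\em Int. J. Theor. Phys.}, 27:219, 1988.

\bibitem{toner} B.~F. Toner and D.~Bacon. Communication cost of simulating Bell correlations. {\em Phys. Rev. Lett.}, 91:187904, 2003.

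\bibitem{howmuch} J.~Barrett and N.~Gisin. How much measurement independence is needed to demonstrate nonlocality? {\em Phys. Rev. Lett.}, 106:100406, 2011.

\bibitem{hall} M.~J.~W. Hall. The significance of measurement independence for Bell inequalities and locality. {\em arXiv:1511.00729}, 2015.

\bibitem{palmer20} T.~Palmer. Discretization of the Bloch sphere, fractal invariant sets and Bell's theorem. {\em Proc. R. Soc. A}, 476:20190350, 2020.

\bibitem{palmer24} T.~Palmer. Superdeterminism without conspiracy. {\em arXiv:2308.11262}, 2023.

\bibitem{palmer26a} T.~Palmer. Impossible counterfactuals, discrete Hilbert space and Bell's theorem. {\em arXiv:2601.14941}, 2026.

\bibitem{palmer26b} T.~Palmer. Solving the mysteries of quantum mechanics: why nature abhors a continuum. {\em arXiv:2602.16382}, 2026.

\bibitem{senysis} I.~Sen. Analysis of the superdeterministic Invariant-set theory in a hidden-variable setting. {\em arXiv:2107.04761}, 2021.

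\bibitem{comment} J.~R. Hance, S.~Hossenfelder, and T.~N. Palmer. Properties of Invariant Set Theory. {\em arXiv:2108.08144}, 2021. First posted as a Comment on the preceding reference.

\bibitem{reply} I.~Sen. Reply to superdeterminists on the hidden-variable formulation of Invariant-set theory. {\em arXiv:2109.11109}, 2021.

\bibitem{waegell} M.~Waegell and K.~J. McQueen. From statistical dependence to the space of possible superdeterministic theories. {\em arXiv:2509.23047}, 2025.

\bibitem{niven} I.~Niven. {\em Irrational numbers}. Carus Math. Monogr., vol. 11, 1956.

\bibitem{washington} L.~C. Washington. {\em Introduction to cyclotomic fields}, 2nd ed., chapters 1, 2 and 5. Springer, 1997.

\bibitem{serre} J.-P. Serre. {\em Trees}. Springer, 1980.

\bibitem{swier} S.~\'Swierczkowski. A class of free rotation groups. {\em Indag. Math.}, 5:221, 1994.

\bibitem{radin} C.~Radin and L.~Sadun. On 2-generator subgroups of SO(3). {\em arXiv:math/9706203}, 1997.

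\bibitem{conway} J.~H. Conway, C.~Radin, and L.~Sadun. Relations in SO(3) supported by geodetic angles. {\em Discrete Comput. Geom.}, 23:453, 2000.

\bibitem{alon} N.~Alon, M.~Buci\'c, and L.~Sauermann. Unit and distinct distances in typical norms. {\em arXiv:2302.09058}, 2023.

\bibitem{ssz} R.~Schwartz, J.~Solymosi, and F.~de Zeeuw. Rational distances with rational angles. {\em arXiv:1008.3671}, 2010.

\bibitem{vorobev} N.~N. Vorob'ev. Consistent families of measures and their extensions. {\em Theory Probab. Appl.}, 7:147, 1962.

\bibitem{harrikens} N.~Harrigan and R.~W. Spekkens. Einstein, incompleteness, and the epistemic view of quantum states. {\em Found. Phys.}, 40:125, 2010.

\bibitem{ks} S.~Kochen and E.~P. Specker. The problem of hidden variables in quantum mechanics. {\em J. Math. Mech.}, 17:59, 1967.

\bibitem{pbr} M.~F. Pusey, J.~Barrett, and T.~Rudolph. On the reality of the quantum state. {\em Nat. Phys.}, 8:475, 2012.

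\bibitem{meyer} D.~A. Meyer. Finite precision measurement nullifies the Kochen-Specker theorem. {\em Phys. Rev. Lett.}, 83:3751, 1999.

\end{thebibliography}
\end{document}
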